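\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mb}{\overline M}
\numberwithin{equation}{section}

\begin{document}

\title[Abel's theorem for moduli of sheaves]{Abel's theorem for the moduli of stable sheaves on geometrically rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
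\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be a field of characteristic $0$, and let $X$ be a smooth projective surface over $k$ which becomes rational over $\bar k$. For a polarization $H$, we write $M=M_H(r,c_1,c_2)$ for the moduli space of slope stable sheaves with rank $r$, determinant $c_1\in\Pic X$ and second Chern number $c_2$. Over $\mathbb C$, Yoshioka \cite{Y}, extending a theorem of Friedman \cite{F}, compared the moduli spaces on elliptic surfaces with symmetric products. He deduced that $M$ is rational if $X=\mathbb P^2$ and $r$ is prime to $3c_1$. Many other cases were treated in \cite{Go,CM,Sc}.

Over a general field there is an obstruction to rationality. A sheaf defined over $F\supset k$ has a second Chern class in $\CH_0(X_F)$, and this class need not be determined by its degree. We show that the second Chern class behaves like the Abel map of a curve, and that it controls the rational points of $M$.

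Assume that $c_2$ is large and that the usual coprimality condition \eqref{eq:gcd} holds, and let $\Mb$ be a smooth projective model of $M$. We prove that
$$
c_2:\Mb(F)/\mathrm R\longrightarrow \CH_0(X_F)_{c_2}
$$
is bijective for every field $F\supset k$ (Theorem \ref{thm:main}). Here $\mathrm R$ is Manin's equivalence, generated by rational curves defined over $F$, and the target is the set of classes of degree $c_2$. The rank and the polarization are arbitrary, and the bound on $c_2$ does not depend on $F$. We also determine when $M$ is retract rational. If $X$ has a zero-cycle of degree $1$, this happens exactly when $\Pic X_{\bar k}$ is a direct summand of a permutation Galois module.

As an application, $\Mb(k)/\mathrm R$ is finite if $k$ is a number field. If moreover $X$ is a conic bundle over $\mathbb P^1$, with any number of singular fibres, then $\Mb(k)$ is dense in the Brauer--Manin set. Over the function field of a complex curve, $\Mb$ satisfies weak approximation at all places (Corollary \ref{cor:arith}).

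The closest earlier results concern zero-cycles. Colliot-Th\'el\`ene and Coray \cite{CTC} compared rational equivalence and $\mathrm R$-equivalence on conic bundles. Colliot-Th\'el\`ene \cite{CT2}, following Coray's method of moving cycles on curves of controlled genus, proved that every class of large degree on $X$ is effective. Voisin \cite{V} used bundles of rank $2$ for this problem on del Pezzo surfaces. It is classical that rationally equivalent cycles become $\mathrm R$-equivalent in a symmetric product after another cycle is added to both (cf.\ \cite{Kr}). The new point here is that the added cycle can be cancelled, even in families. We do not use universal torsors, which need not be retract rational \cite{U}.

In section 1, we treat Hilbert schemes. The main result is a lifting theorem. A general zero-cycle of large degree over the residue fields of a semilocal ring lifts to the ring as soon as a rationally equivalent cycle does (Theorem \ref{thm:hilb}). Sections 1.1 and 1.2 are a variant of Coray's method, and no novelty is claimed for them. Koll\'ar \cite{K2} determined the stable birational types of symmetric products of Severi--Brauer varieties, and as far as we recall their eventual periodicity for rational surfaces was observed by Shinder.

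In section 2, we pass to higher rank. We twist a sheaf, on a blow-up of $X$, so that $r-1$ general sections give a stable birational equivalence with a Hilbert scheme. The use of such extensions goes back to Serre, and appears in \cite{Go,CM}.

In section 3, we obtain the results above by applying the lifting theorem to three different semilocal rings.

Two questions remain open. We do not decide when $M$ is rational or stably rational over $k$. We also do not treat the non-coprime case. For $\mathbb P^2_{\mathbb C}$ it is the rationality problem for matrix invariants \cite{Sc}; see \cite{B} for recent progress.

\vspace{1pc}
\noindent Notation.

We denote by $i(X)$ the least positive degree of a zero-cycle on $X$, and by $A_0(X_F)$ the group of classes of degree $0$. A \emph{reduced cycle} is a sum of distinct closed points. The reduced cycles of degree $n$ are parametrized by an open subscheme $\Conf^n_X$ of $\Hilb^n_X$.

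The letter $S$ denotes a semilocal $k$-algebra, not necessarily noetherian. In that context $F$ is the quotient of $S$ by its radical, so it is a finite product of fields. Cycles and curves on $X_F$ are taken factor by factor. A point of $V(F)$ \emph{lifts} if it comes from $V(S)$. A reduced cycle on $X_F$ \emph{lifts} if it comes from $\Conf_X^n(S)$ for some $n$.

A morphism of varieties $I\to V$ is \emph{linear} if it is a composite of open immersions and Grassmann bundles of vector bundles. Its image is open and its non-empty fibres are rational, so they have dense rational points. A point of $I(F)$ lifts whenever its image in $V(F)$ lifts.

\section{Hilbert schemes of points}

\subsection{Preliminaries}
Throughout this section, we assume that $\Pic X$ has rank at least $2$. This can be arranged by blowing up a closed point.

\begin{lem}\label{lem:L}
There is a very ample divisor $A$ on $X$ with $(K_X,A)<0$. Given $\nu\in\Pic X\otimes\mathbb Q$, one can choose an integer $m=m(t)$ and a class $L_t\in\Pic X$ for every large real number $t$, so that $m\to\infty$ and
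$$
L_t=mA+O(\sqrt m),\qquad \tfrac12((L_t+\nu)^2)=t+O(\sqrt m).
$$
For a coherent sheaf $G$ on $X_{\bar k}$ and $t\gg0$, the sheaf $G(L_t)$ is globally generated and has no higher cohomology.
\end{lem}

\begin{proof}
The surface $X_{\bar k}$ has a ruling. The sum of the Galois conjugates of a fibre is a nef divisor on which $K_X$ is negative. Adding a large multiple of it to an ample divisor and taking a multiple, we get $A$.

Choose $0\ne B\in\Pic X$ with $(A,B)=0$. Then $(B^2)<0$, and
$$
q(m,j):=\tfrac12((mA+jB+\nu)^2)=q(m,0)+j(B,\nu)+\tfrac12j^2(B^2).
$$
Let $m$ be the least positive integer with $q(m,0)\ge t$, so that $q(m,0)-t=O(m)$. Let $j\ge0$ be the least integer with $q(m,j)\le t$. Then $j=O(\sqrt m)$ and $t-q(m,j)=O(\sqrt m)$. We set $L_t=mA+jB$.

For $t\gg0$ the class $L_t-\lfloor m/2\rfloor A$ is ample. The last assertion follows from Fujita's vanishing theorem and Castelnuovo--Mumford regularity.
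\end{proof}

\begin{defn}
An ample class $L\in\Pic X$ of arithmetic genus $g$ is \emph{$(n,e)$-adapted} if
$$
g+e\le n\le (L^2)-g-e,
$$
and if, over every extension of $k$, every reduced cycle of degree at most $e$ lies on a smooth member of $|L|$.
\end{defn}

\begin{cor}\label{cor:adapted}
For every $e$ there is an integer $n(e)$ such that an $(n,e)$-adapted class exists for all $n\ge n(e)$.
\end{cor}

\begin{proof}
Take $\nu=0$ and $L=L_n$. Both $n-g$ and $(L^2)-g-n$ are equal to $-\frac m2(K_X,A)+O(\sqrt m)$, so they tend to infinity. For $n\gg0$ the class $L-eA$ is base point free, and hence $|L|$ separates all subschemes of length at most $e+1$. Bertini's theorem gives the smooth member.
\end{proof}

Let $D$ be an effective divisor on a smooth curve $C\in|L|$. Since $H^1(\cO_X)=H^2(\cO_X)=0$, the sequence $0\to\cO_X\to I_D(L)\to\cO_C(L-D)\to0$ gives
\begin{equation}\label{eq:H1}
H^1(X,I_D(L))\cong H^1(C,L-D),\qquad H^2(X,I_D(L))=0.
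\end{equation}
We also recall that a general line bundle of degree at least $g-1$ on $C$ has no $H^1$.

Fix a finite extension $k'/k$ over which $X$ is rational, and let $d$ be its degree. Then $X_{k'}$ contains an open subset of $\mathbb A^2_{k'}$. By Weil restriction we obtain a dense open subset $T\subset\mathbb A^{2d}_k$ and a dominant morphism
\begin{equation}\label{eq:w}
w:T\to\Conf^d_X .
\end{equation}
Fix $w_0\in w(T(k))$. Over every field $F\supset k$, the cycles $w(\tau)$ with $\tau\in T(F)$ are rationally equivalent to $w_0$.

\subsection{Moving cycles on curves}
In this subsection $F$ is a field containing $k$.

\begin{lem}\label{lem:shift}
Let $u,u'$ be disjoint reduced cycles on $X_F$ with $\deg(u+u')\le e$. Let $n\ge n(2e)$ and $n'=n+\deg u-\deg u'$. Then there are linear morphisms of $F$-varieties
$$
\Hilb^n_{X_F}\xleftarrow{\ p\ }I\xrightarrow{\ p'\ }\Hilb^{n'}_{X_F}
$$
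such that $p'(x)$ is rationally equivalent to $p(x)+u-u'$ for every $x\in I(F)$.
\end{lem}

\begin{proof}
Let $L$ be $(n,2e)$-adapted. Let $I$ be the space of triples $(C,z,z')$ with the following properties.
\begin{enumerate}
\item $C\in|L|$ is smooth and contains $u+u'$.
\item $z$ and $z'$ are reduced divisors on $C$ of degrees $n$ and $n'$, disjoint from $u+u'$, and $z'\in|z+u-u'|$.
\item The divisors $z$, $z'$, $L-z-u-u'$ and $L-z'-u-u'$ on $C$ have no $H^1$.
\end{enumerate}
All four divisors in (3) have degree at least $g$. So for any $C$ as in (1), a general line bundle $\xi$ of degree $n$ and general members of $|\xi|$ and $|\xi+u-u'|$ give a geometric point of $I$.

Consider the reduced cycles $z$ which are disjoint from $u+u'$ and satisfy $H^1(I_{z+u+u'}(L))=0$. They form an open set, and the curves $C\in|L|$ through $z+u+u'$ form a projective bundle over it. Over the open subset where $C$ is smooth and $H^1(C,z+u-u')=0$, the divisors $z'\in|z+u-u'|$ form a second projective bundle. By \eqref{eq:H1}, $I$ is open in the latter. Thus $p$ is linear, and so is $p'$ by symmetry.
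\end{proof}

Every class in $\CH_0(X_F)$ has the form $u-u'$ with $u,u'$ disjoint and reduced, as one sees by putting a representative on a smooth curve. Applying the lemma over $k$ to a class of degree $i(X)$, we get the following.

\begin{cor}\label{cor:period}
For $n\gg0$, the varieties $\Hilb_X^n$ and $\Hilb_X^{n+i(X)}$ are stably birational.
\end{cor}

\begin{prop}\label{prop:dense}
Let $n\ge n(2d)$ and $\gamma\in\CH_0(X_F)_n$. The points of $\Hilb^n_X(F)$ of class $\gamma$ are Zariski dense in $\Hilb^n_{X_F}$.
\end{prop}

\begin{proof}
Call a class dense if it has this property. In the situation of Lemma \ref{lem:shift}, a class $\delta$ of degree $n$ is dense if and only if $\delta+u-u'$ is dense. The class $sw_0$ is dense for every $s\ge1$, because \eqref{eq:w} is dominant. Writing $\gamma=u-u'$, we see that $\gamma+sw_0$ is dense for $s\gg0$. Now we apply Lemma \ref{lem:shift} with $(u,u')=(w_0,0)$ in the degrees $n+(s-1)d,\dots,n+d,n$.
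\end{proof}

\subsection{Cancellation}
For the rest of this section, $S$ is a semilocal $k$-algebra with residue ring $F$. The following reduced cycles lift: the cycles $w(\tau)$ with $\tau\in T(F)$; the transversal intersections of a member of $|mA|$ with a member of $|m'A|$; and disjoint sums of cycles which lift.

\begin{defn}
Let $L\in\Pic X$ be ample. A pair $(z,u)$ of disjoint reduced cycles is \emph{$L$-good} if there is a smooth $C\in|L|$ containing $z+u$ such that
$$
H^1(C,z)=H^1(C,L-z-2u)=0.
$$
\end{defn}

For such a pair we also have $H^1(C,L-z-u)=0$. By \eqref{eq:H1}, the triples $(C,z,u)$ as in the definition form an open subset of a projective bundle over an open subset of $\Conf_X^n\times\Conf_X^e$. Hence being $L$-good is an open condition, and it can be checked over algebraic closures.

\begin{lem}\label{lem:cancel}
Let $(z,u)$ be an $L$-good pair on $X_F$. If $u$ and $z+u$ lift, then $z$ lifts.
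\end{lem}

\begin{proof}
Set $y=z+u$, and choose lifts $\tilde y$ and $\tilde u$. In general $\tilde u$ is not contained in $\tilde y$, so we first move $y$ away from $u$.

Since $H^1(C,L-y)=0$, \eqref{eq:H1} and the base change theorem give a smooth relative curve $\mathcal C_1\subset X_S$ which lifts $C$ and contains $\tilde y$. Since $H^1(C,z)=0$, we have $H^1(C,y)=0$, and $|y|$ has no base point on $u$. Choose a reduced $y'\in|y|$ disjoint from $u$. Its equation lifts to a section of $\cO_{\mathcal C_1}(\tilde y)$, which defines a lift $\tilde y'$ of $y'$.

Now $\tilde y'$ and $\tilde u$ are disjoint, and $H^1(C,L-y'-u)=H^1(C,L-z-2u)=0$. So $C$ has a second lift $\mathcal C_2$ containing both of them. The line bundle $\cO_{\mathcal C_2}(\tilde y'-\tilde u)$ restricts to $\cO_C(z)$, which has no $H^1$. Hence the equation of $z$ lifts to a section of it, and its zero scheme lifts $z$.
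\end{proof}

\begin{lem}\label{lem:good}
Let $z,u$ be disjoint reduced cycles of degrees $a,e$ over a field, and let $L$ be $(n,a+2e)$-adapted. Then $(z+y,u)$ is $L$-good for a general reduced cycle $y$ of degree $n-a$.
\end{lem}

\begin{proof}
By openness, it is enough to find one $y$ over the algebraic closure. Take a smooth $C\in|L|$ through $z+u$ and a general $y$ on $C$. Since $n-a\ge g$, the divisors $z+y$ and $L-z-y-2u$ define general line bundles, and their degrees are at least $g$.
\end{proof}

Fix $n\ge n(2d)$. For each $j\ge0$, choose an $(n+jd,2d)$-adapted class $L^{(j)}$. By Corollary \ref{cor:adapted}, we can take it $(n+jd,n+2d)$-adapted for all large $j$. Let $U_{n,j}\subset\Conf^n_X$ be the set of $z$ such that $(z+y,u)$ is $L^{(j)}$-good for some geometric point $(y,u)$ of $\Conf_X^{jd}\times\Conf^d_X$, and hence for a general one. It is open. By Lemma \ref{lem:good} it is non-empty for all $j$, and it is the whole of $\Conf^n_X$ for large $j$. Therefore
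$$
U_n:=\bigcap_{j\ge0}U_{n,j}
$$
is a dense open subscheme of $\Conf^n_X$. It does not depend on $S$.

We say that a reduced cycle $z$ on $X_F$ \emph{lifts stably} if there is a reduced cycle $u$, disjoint from $z$, such that $u$ and $z+u$ lift.

\begin{lem}\label{lem:stable}
$(1)$ If $z$ lifts stably, then $z+w(\tau_1)+\dots+w(\tau_s)$ lifts for $s\gg0$ and general $(\tau_1,\dots,\tau_s)\in T^s(F)$.\newline
$(2)$ Let $z,z'$ be disjoint reduced cycles. If two of $z$, $z'$, $z+z'$ lift stably, then so does the third.\newline
$(3)$ If $z\in U_n(F)$ lifts stably, then it lifts.
\end{lem}

\begin{proof}
(1) Let $u$ be as in the definition. The degrees of $u$ and $z$ are the same on all factors of $F$. Set $y=\sum_i w(\tau_i)$. Since \eqref{eq:w} is dominant, Lemma \ref{lem:good} shows that $(z+y,u)$ is $L$-good for a suitable $L$. Both $u$ and $(z+u)+y$ lift, so $z+y$ lifts by Lemma \ref{lem:cancel}.

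(2) By (1), the cycle $u$ in the definition can be chosen to avoid any finite set. This settles the case of $z$ and $z'$. Suppose that $z+z'$ and $z'$ lift stably. Choose $y,y'$, disjoint from each other and from $z+z'$, such that $y$, $y'$, $z+z'+y$ and $z'+y'$ lift. Then $u=z'+y+y'$ and $z+u$ lift.

(3) In (1), we may assume that $(z+w(\tau_1)+\dots+w(\tau_j),w(\tau_{j+1}))$ is $L^{(j)}$-good for $0\le j<s$. We cancel $w(\tau_s),\dots,w(\tau_1)$ in turn by Lemma \ref{lem:cancel}.
\end{proof}

Let $\Lambda$ be the subgroup of the group of zero-cycles $Z_0(X_F)$ generated by the reduced cycles which lift.

\begin{lem}\label{lem:group}
Every reduced cycle $z\in\Lambda$ lifts stably.
\end{lem}

\begin{proof}
Write $z+\sum_ju_j=\sum_iy_i$, where the reduced cycles $u_j$ and $y_i$ lift. They may overlap. List the closed points on the right, with repetitions, as $x_1,\dots,x_N$. Each side of the equation gives a partition of the set of indices.

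For each $\alpha$, intersect two general curves of $|mA|$ through $x_\alpha$, with $m\gg0$. This gives a reduced cycle $x_\alpha+x_\alpha^*$ which lifts. We can arrange that the $x_\alpha^*$ are disjoint from each other and from all the $x_\beta$.

Define $z^*$, $u_j^*$ and $y_i^*$ by replacing each $x_\alpha$ with $x_\alpha^*$. The cycles $z+z^*$, $u_j+u_j^*$ and $y_i+y_i^*$ are disjoint sums of cycles which lift. By Lemma \ref{lem:stable} (2), $u_j^*$ and $y_i^*$ lift stably. In the equation $z^*+\sum_ju_j^*=\sum_iy_i^*$ both sums are disjoint. Hence $z^*$ lifts stably, and then so does $z$.
\end{proof}

\subsection{Lifting of rational equivalence}

\begin{prop}\label{prop:rat}
The group $\Lambda$ contains every zero-cycle on $X_F$ which is rationally equivalent to $0$.
\end{prop}

\begin{proof}
We begin with a remark on a smooth projective curve. Its principal divisors are generated by the differences $D-D'$ of linearly equivalent, disjoint, reduced divisors of large degree. Indeed, let $\sum_i\epsilon_ix_i$ be principal, where $\epsilon_i=\pm1$ and repetitions are allowed. Choose reduced divisors $D_i$ of large degree and $D_i'\in|x_i+D_i|$, disjoint from each other and from all the $x_j$. Then
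$$
\sum_i\epsilon_ix_i=\sum_i\epsilon_i(x_i+D_i-D_i')+\sum_i\epsilon_i(D_i'-D_i),
$$
and the last sum is a single difference of the required kind.

\smallskip
\emph{Step 1. If $C\in|mA|$ is smooth over $F$, then its principal divisors lie in $\Lambda$.}

Take $D,D'$ as above, and a general $u\in|m'A-D|$ on $C$ with $m'\gg0$. Then $D+u$ and $D'+u$ are transversal intersections of $C$ with members of $|m'A|$, so both lift.

\smallskip
\emph{Step 2. Let $S'$ be a finite \'etale $S$-algebra of degree $e$, let $F'=S'\otimes_SF$, and let $x\in X(S')$. Then the cycle $x_*[\Spec F']$ on $X_F$ lies in $\Lambda$.}

The ring $S'$ is semilocal with residue ring $F'$. Choose a smooth $C\in|mA|$ over $F$ containing the image of $\Spec F'$. For $m'\gg0$, let $B\in|m'A|$ be a general curve over $F'$ through $x_{F'}$, and write $C_{F'}\cap B=x_{F'}+x^*$. The equations of such curves form an affine space over $F$, by Weil restriction. Over an algebraic closure of a factor of $F$, the $e$ conjugates of $B$ vary independently. So for general $B$ the intersection is transversal, and $x^*$ maps isomorphically onto a reduced cycle $u$ on $C$.

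Lift $C_{F'}$ and $B$ to curves over $S'$ containing the section $x$. Their intersection is finite \'etale over $S'$, so it is the disjoint union of $x$ and a scheme $\tilde x^*$. The finite morphism $\tilde x^*\to X_S$ is a closed immersion over $F$, hence a closed immersion by Nakayama's lemma. Thus $u$ lifts.

The norm of the equation of $B$ cuts out $x_*[\Spec F']+u$ on $C$. This divisor is therefore linearly equivalent to a transversal intersection of $C$ with a member of $|em'A|$. By Step 1 it lies in $\Lambda$, and so does $x_*[\Spec F']$.

\smallskip
\emph{Step 3. Let $F_1$ be a factor of $F$. Let $C$ be a smooth projective geometrically connected curve over $F_1$, and let $\psi:C\to X_{F_1}$ be a non-constant morphism. Assume that $N_\psi:=\coker(T_C\to\psi^*T_X)$ has no $H^1$. Then $\psi_*$ maps the principal divisors into $\Lambda$.}

Take $D,D'$ as above, and embed $C$ in $X\times\mathbb P^N$ by $\psi$ and $|D|$. The normal bundle is an extension of $N_\psi$ by $T_{\mathbb P^N}|_C$. By the Euler sequence it has no $H^1$. So $[C]$ lies in a smooth connected open subscheme $\mathcal B$ of the Hilbert scheme of $X\times\mathbb P^N$ over $k$, and we may assume that $\mathcal B$ parametrizes smooth curves.

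Let $\overline{\mathcal B}$ be a projective closure of $\mathcal B$, and let $\pi:\overline{\mathcal B}\to\mathbb P^b_k$ be a general linear projection, where $b=\dim\mathcal B$. Let $V\subset\mathbb P^b$ be the complement of the images of $\overline{\mathcal B}\setminus\mathcal B$ and of the ramification locus. Then $\pi([C])\in V$. To see this, apply Bertini's theorem to the linear sections through a closed point of $\mathcal B$ which is a specialization of $[C]$.

Choose a point of $V(S)$ which is equal to $\pi([C])$ over $F_1$, and pull back $\pi$. We get a finite \'etale $S$-algebra $S'$ with residue ring $F_1\times F''$, and a smooth curve $\mathcal C\subset(X\times\mathbb P^N)_{S'}$ whose fibre over $F_1$ is $C$. Choose two linear forms over $S'$ which cut out $D$ and $D'$ over $F_1$, and which over $F''$ are equal and transversal to $\mathcal C$. Their zero schemes in $\mathcal C$ are finite \'etale over $S$, and map to $X$. The two cycles they define on $X_F$ lie in $\Lambda$ by Step 2, and their difference is $\psi_*(D-D')$.

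\smallskip
\emph{Step 4. The general case.}

It is enough to treat the divisor of a function on an integral curve in $X_{F_1}$. Let $\varphi:X'\to X_{F_1}$ be a sequence of blow-ups such that the strict transform $\Gamma$ of the curve is smooth. We have to show that $\varphi_*(D-D')\in\Lambda$ for $D,D'$ on $\Gamma$ as above.

Let $N$ be a sufficiently ample class on $X'$, and let $u\in|N-D|$ be general on $\Gamma$. We may assume that $N-\Gamma$ is very ample and has no $H^1$. By Bertini's theorem there are smooth curves $B,B'\in|N|$ which cut out the reduced divisors $D+u$ and $D'+u$ on $\Gamma$. Choose general smooth curves $C_1\in|N+\Gamma|$ and $C_2\in|N|$, and set $P=\Gamma-C_1+C_2$. Then we have an equality of cycles
$$
D-D'=P\cdot B-P\cdot B'+(B-B')\cdot C_1-(B-B')\cdot C_2 .
$$
The four terms are principal divisors on $B$, $B'$, $C_1$ and $C_2$ respectively.

Let $C$ be one of these four curves. Since $H^1(\cO_{X'}(C))=H^2(\cO_{X'})=0$, we have $H^1(\cO_C(C))=0$. The natural map $\cO_C(C)\to N_{\varphi|_C}$ is generically an isomorphism, so $H^1(N_{\varphi|_C})=0$. Now Step 3 applies to each term.
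\end{proof}

\begin{thm}\label{thm:hilb}
Let $n\ge n(2d)$, and let $S$ be a semilocal $k$-algebra with residue ring $F$. If $z\in U_n(F)$ is rationally equivalent to a reduced cycle which lifts, then $z$ lifts to $U_n(S)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:rat}, $z\in\Lambda$. It lifts stably by Lemma \ref{lem:group}, and so it lifts by Lemma \ref{lem:stable} (3). Since $U_n$ is open, the lift lies in $U_n(S)$.
\end{proof}

\section{Moduli spaces on rational surfaces}

\subsection{Preliminaries}
Now $X$ is any geometrically rational surface. We fix $H$, $r\ge1$ and $c_1\in\Pic X$. We use two known facts \cite{GL,O}, \cite[Ch.~5 and 9]{HL}. There is a slope stable vector bundle $G$ on $X_{\bar k}$ with rank $r$ and determinant $c_1$. For $c_2\gg0$, the space $M=M_H(r,c_1,c_2)$ is geometrically irreducible, and it is generically smooth of dimension $1-\chi(E,E)$, where $E\in M$.

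We assume from now on that
\begin{equation}\label{eq:gcd}
\gcd\bigl(r,\ \chi(E),\ (c_1,D)\ (D\in\Pic X)\bigr)=1.
\end{equation}
Then $M\times X$ carries a universal family $\mathcal E$ over $k$. In fact, the determinant of a family gives a line bundle of weight $r$ on its base, and the determinant of cohomology gives line bundles of weights $\chi(E(D))\equiv\chi(E)+(c_1,D)\bmod r$. A product of powers of these has weight $1$ (cf.\ \cite[4.6]{HL}). For a point $E\in M(F)$, we write $c_2(E)\in\CH_0(X_F)$ for the second Chern class of the corresponding sheaf.

Let $\varphi:Y\to X$ be the blow-up of a closed point $x_0$. The results of section 1 apply to $Y$, and we identify $\CH_0(Y_F)$ with $\CH_0(X_F)$. We apply Lemma \ref{lem:L} to $Y$ with
$$
\nu=\frac{\varphi^*c_1}{r},\qquad t=\frac1r\Bigl(c_2-\frac{r-1}{2r}(c_1^2)\Bigr),
$$
and we set $L=L_t$ and $N=\varphi^*c_1+rL$. For $E\in M$ locally free at $x_0$, set $\widetilde E=\varphi^*E\otimes L$. By the Riemann--Roch theorem,
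$$
\chi(\widetilde E)=-\tfrac{rm}2(K_Y,A)+O(\sqrt m),\qquad
\chi(\widetilde E(K_Y))=\tfrac{rm}2(K_Y,A)+O(\sqrt m).
$$
So for $c_2\gg0$ the class $N$ is ample, and
\begin{equation}\label{eq:window}
\chi(\widetilde E)\ge r-1,\qquad \chi(\widetilde E(K_Y))\le0 .
\end{equation}

\subsection{Comparison with a Hilbert scheme}

\begin{lem}\label{lem:E0}
For $c_2\gg0$ there is an $E\in M(\bar k)$, locally free at $x_0$, such that
\begin{equation}\label{eq:van}
H^1(\widetilde E)=H^2(\widetilde E)=H^0(\widetilde E(K_Y))=0,
\end{equation}
and such that there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\cO_Y^{\oplus(r-1)}\to\widetilde E\to I_Z(N)\to0
\end{equation}
with $Z$ finite.
\end{lem}

\begin{proof}
By Lemma \ref{lem:L}, $\widetilde G=\varphi^*G\otimes L$ is globally generated, and $\widetilde G$ and $\widetilde G(K_Y)$ have no higher cohomology. The cokernel of $r-1$ general sections of $\widetilde G$ is $I_W(N)$ with $W$ finite. Let $Z$ be the union of $W$ and $s:=c_2-\deg c_2(G)$ general points. The inverse image of $I_Z(N)$ in $\widetilde G$ has the form $\widetilde E$, where $E\subset G$ has colength $s$. Thus $E\in M(\bar k)$.

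By \eqref{eq:window}, we have
$$
h^0(I_W(N))=\chi(\widetilde G)-(r-1)\ge s,\qquad
h^0(I_W(N+K_Y))=\chi(\widetilde G(K_Y))\le s .
$$
So the $s$ general points impose independent conditions on the first space, and no non-zero element of the second vanishes at all of them. This gives \eqref{eq:van}.
\end{proof}

Set $\gamma_0=(r-1)\varphi^*c_1\cdot L+\binom r2L\cdot L\in\CH_0(Y)$. For any sequence \eqref{eq:ext} over a field $F$, we have
\begin{equation}\label{eq:class}
[Z]=c_2(E)+\gamma_0\quad\text{in }\CH_0(Y_F).
\end{equation}
In particular the length of $Z$ is $\ell:=c_2+\deg\gamma_0$. It is congruent to $c_2$ modulo $i(X)$, and it tends to infinity with $c_2$ because $\ell\ge s$.

\begin{prop}\label{prop:corr}
For $c_2\gg0$ there are linear morphisms of $k$-varieties
$$
M\xleftarrow{\ p\ }I\xrightarrow{\ q\ }\Hilb^\ell_Y
$$
such that $[q(x)]=c_2(p(x))+\gamma_0$ for every field-valued point $x$ of $I$.
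\end{prop}

\begin{proof}
The sheaves which are locally free at $x_0$ and satisfy \eqref{eq:van} form an open subset of $M$. The spaces $H^0(\widetilde E)$ form a vector bundle on it, say of rank $h$. In its Grassmann bundle of $(r-1)$-dimensional subspaces $W$, let $\mathbb G$ be the open subset where $W\otimes\cO_Y\to\widetilde E$ is injective with torsion free cokernel. It is non-empty by Lemma \ref{lem:E0}.

Let $V\subset\Hilb^\ell_Y$ be the open subset where $H^0(I_Z(N+K_Y))=0$. On $V$, the groups $\Hom(I_Z(N),\cO_Y)$ and $\Ext^2(I_Z(N),\cO_Y)$ vanish. Hence the spaces $\Ext^1(I_Z(N),\cO_Y)$ form a vector bundle, say of rank $e$. Let $\mathbb G'$ be its Grassmann bundle of $(r-1)$-dimensional subspaces.

A point $(E,W)\in\mathbb G$ defines a sequence \eqref{eq:ext}. Since $H^1(K_Y)=0$, \eqref{eq:van} shows that $Z\in V$. The extension class $W^\vee\to\Ext^1(I_Z(N),\cO_Y)$ is injective, since otherwise $\cO_Y$ would be a proper direct summand of the simple sheaf $\widetilde E$. We obtain a morphism $\mathbb G\to\mathbb G'$. It is injective on geometric points, because $Z$ and the image of $W^\vee$ determine $(\widetilde E,W)$.

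Computing $\chi(\widetilde E,\widetilde E)=\chi(E,E)$ from \eqref{eq:ext}, we find
$$
1-\chi(E,E)+(r-1)(h-r+1)=2\ell+(r-1)(e-r+1).
$$
So $\dim\mathbb G=\dim\mathbb G'$. As $k$ has characteristic $0$, the morphism is birational. We take for $I$ a common dense open subset, and \eqref{eq:class} gives the last assertion.
\end{proof}

Shrinking $I$, we may assume that $q(I)$ lies in the open set $U_\ell$ of section 1, and that $U:=p(I)$ lies in the smooth locus of $M$.

\begin{thm}\label{thm:lift}
Let $c_2\gg0$, and assume \eqref{eq:gcd}. The dense open subset $U\subset M$ has the following properties.\newline
$(1)$ For every field $F\supset k$ and every $\gamma\in\CH_0(X_F)_{c_2}$, the points $E\in U(F)$ with $c_2(E)=\gamma$ are Zariski dense in $U_F$.\newline
$(2)$ Let $S$ be a semilocal $k$-algebra with residue ring $F$, and let $E,E'\in U(F)$ satisfy $c_2(E)=c_2(E')$ in $\CH_0(X_F)$. If $E'$ lifts to $U(S)$, then so does $E$.
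\end{thm}

\begin{proof}
(1) Apply Proposition \ref{prop:dense} to $\gamma+\gamma_0$, and use the linear morphisms $q$ and $p$.

(2) Choose $x,x'\in I(F)$ over $E,E'$. Since $p$ is linear, $x'$ lifts, and hence $q(x')$ lifts. The cycles $q(x)$ and $q(x')$ are rationally equivalent, so $q(x)$ lifts by Theorem \ref{thm:hilb}. Since $q$ is linear, $x$ lifts, and hence so does $E$.
\end{proof}

\section{Rational points of the moduli spaces}

\subsection{}
Let $\Mb$ be a smooth projective compactification of the smooth locus of $M$. Extend $c_2(\mathcal E)$ to a class in $\CH^2(\Mb\times X)$. This correspondence defines a map
$$
c_2:\Mb(F)\to\CH_0(\Mb_F)\to\CH_0(X_F)
$$
for every field $F\supset k$. It is constant on $\mathrm R$-equivalence classes. It does not depend on the extension, since every zero-cycle on $\Mb_F$ can be moved into $U_F$.

A variety is \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space.

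\begin{thm}\label{thm:main}
Let $X$ be a smooth projective geometrically rational surface over a field $k$ of characteristic $0$. Let $H$ be a polarization, $r\ge1$ and $c_1\in\Pic X$. For all sufficiently large $c_2$ satisfying \eqref{eq:gcd}, the following holds.\newline
$(1)$ $\Mb$ is stably birational to $\Hilb^{c_2}_X$. Its stable birational class depends only on $X$ and on $c_2$ modulo $i(X)$.\newline
$(2)$ For every field $F\supset k$, the map $c_2:\Mb(F)/\mathrm R\to\CH_0(X_F)_{c_2}$ is bijective, and every $\mathrm R$-equivalence class is Zariski dense.\newline
$(3)$ $\Mb$ is retract rational if and only if $i(X)$ divides $c_2$ and $A_0(X_F)=0$ for all fields $F\supset k$. If $i(X)=1$, this holds if and only if $\Pic X_{\bar k}$ is a direct summand of a permutation Galois module.\newline
$(4)$ Let $\Sigma$ be a finite set of pairwise inequivalent non-trivial absolute values on $k$, and let $E_v\in U(k_v)$ for $v\in\Sigma$. If the classes $c_2(E_v)$ come from one class in $\CH_0(X)$, then $(E_v)$ lies in the closure of $U(k)$ in $\prod_{v\in\Sigma}U(k_v)$.
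\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
(1) This follows from Proposition \ref{prop:corr} and Corollary \ref{cor:period}, because $\ell\equiv c_2\bmod i(X)$ and $\Hilb^n_Y$ is birational to $\Hilb^n_X$. In particular $\Mb$ is rationally connected.

(2) By Theorem \ref{thm:lift} (1), only the injectivity has to be proved. First let $E_0,E_1\in U(F)$ have the same class. Let $S$ be the semilocal ring of $\mathbb A^1_F$ at $\{0,1\}$, whose residue ring is $F\times F$. The point $(E_0,E_0)$ lifts to $U(S)$. By Theorem \ref{thm:lift} (2), so does $(E_0,E_1)$. The lift is a rational curve over $F$ joining $E_0$ and $E_1$.

For arbitrary points, we use Koll\'ar's theorem \cite[Thm.~2]{K1}. It says that for a smooth projective rationally connected variety $V$ over $F$, the specialization maps
$$
V(F((t)))/\mathrm R\to V(F)/\mathrm R,\qquad \CH_0(V_{F((t))})\to\CH_0(V)
$$
are bijective. Let $y_0,y_1\in\Mb(F)$ have the same class. As $\Mb$ is smooth, they extend to points of $\Mb(F[[t]])$ whose generic points $E_0,E_1$ lie in $U$. The class $c_2(E_i)$ specializes to $c_2(y_i)$. By Koll\'ar's theorem for $X_F$, we get $c_2(E_0)=c_2(E_1)$. So $E_0$ and $E_1$ are $\mathrm R$-equivalent over $F((t))$, and by specialization $y_0$ and $y_1$ are $\mathrm R$-equivalent.

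(3) Assume the two conditions. By Theorem \ref{thm:lift} (1), there is a point $E'\in U(k)$. Embed a dense affine open subset of $U$ in $\mathbb A^N_k$, and let $S$ be the local ring of $\mathbb A^N_k$ at its generic point. Then $F=k(M)$. The generic point $E\in U(F)$ has the same class as $E'_F$, because $A_0(X_F)=0$. So $E$ lifts to $U(S)$. The lift spreads out to a retraction of an open subset of $\mathbb A^N_k$ onto a dense open subset of $U$.

Conversely, let $\Mb$ be retract rational. Then it has a $k$-point, so $i(X)$ divides $c_2$. Moreover $\CH_0(\Mb_F)=\mathbb Z$ for all $F$ \cite[\S1]{CTP}. So $c_2$ is constant on $\Mb(F)$, and (2) gives $A_0(X_F)=0$.

The last assertion now follows from the theorem of Gille and Colliot-Th\'el\`ene \cite{Gi}: if $i(X)=1$, then $A_0(X_F)=0$ for all $F$ if and only if $\Pic X_{\bar k}$ is a direct summand of a permutation module.

(4) Let $S_0$ be the ring of sequences in $k$ which converge in $k_v$ for every $v\in\Sigma$. By the approximation theorem for absolute values, the limit map $S_0\to F:=\prod_vk_v$ is surjective. Let $S$ be the localization of $S_0$ at the sequences all of whose limits are non-zero. It is semilocal with residue ring $F$.

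By Theorem \ref{thm:lift} (1), there is an $E'\in U(k)$ with $c_2(E'_{k_v})=c_2(E_v)$ for all $v\in\Sigma$. Hence $(E_v)\in U(F)$ lifts to $U(S)$. Since $U$ is quasi-projective, the lift factors through an affine open subset. Its coordinates are quotients of sequences whose denominators are eventually non-zero. They eventually satisfy the finitely many equations of this open subset. So they define a sequence in $U(k)$ converging to $(E_v)$. \qed

\subsection{}
Finally we consider global fields and function fields. For a variety $X$ over a number field, the conjecture (E) of Colliot-Th\'el\`ene--Sansuc and Kato--Saito asserts that
$$
\varprojlim_N\CH_0(X)/N\to\varprojlim_N\Bigl(\prod_v\CH_0'(X_{k_v})\Bigr)/N\to\Hom(\Br X,\mathbb Q/\mathbb Z)
$$
is exact. Here $\CH_0'$ is $\CH_0$ at the finite places, and its quotient by the norms from $\mathbb C$ at the infinite places. It holds for conic bundles over $\mathbb P^1$ \cite{Sa,HW}.

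\begin{cor}\label{cor:arith}
We keep the assumptions of Theorem \ref{thm:main}.\newline
$(1)$ If $k$ is a number field, then $\Mb(k)/\mathrm R$ is finite.\newline
$(2)$ If $k$ is a number field and $X$ satisfies $(\mathrm E)$, then $\Mb(k)$ is dense in the Brauer--Manin set of $\Mb$. In particular this holds for every conic bundle over $\mathbb P^1$.\newline
$(3)$ If $k$ is the function field of a complex curve, then $\Mb(k)/\mathrm R$ is a point, and $\Mb$ satisfies weak approximation at all places.
\end{cor}

\begin{proof}
By \cite[Thm.~A]{CT1}, the group $A_0(X_F)$ is finite if $F$ is a number field, and it is zero if $F$ has cohomological dimension at most $1$. So (1) follows from Theorem \ref{thm:main} (2).

In (3), $X$ has a rational point by the theorem of Graber, Harris and Starr. Both $k$ and its completions have cohomological dimension $1$, and $U(k_v)$ is dense in $\Mb(k_v)$. So (3) follows from Theorem \ref{thm:main} (2) and (4).

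For (2), let $(y_v)$ be in the Brauer--Manin set and let $\Sigma$ be a finite set of places. Since $\Br\Mb$ is finite modulo constants, we may move $y_v$ slightly and assume that $y_v\in U(k_v)$ for $v\in\Sigma$. The correspondence $c_2$ induces an adjoint map $\Br X\to\Br\Mb$. Hence the classes $z_v=c_2(y_v)$ are orthogonal to $\Br X$.

Let $x$ be a closed point of $X$, and let $e$ be twice the degree of an extension over which $X$ is rational. Then $e$ kills $A_0(X_F)$ for all $F$. By (E), there is a $z\in\CH_0(X)$ which is congruent to $z_v$ modulo $e\deg x$ in $\CH'_0(X_{k_v})$ for all $v$. Adding a multiple of $ex$, we may assume that $\deg z=c_2$, while $z\equiv z_v\bmod e$.

At a finite place, $z-z_v$ now lies in $eA_0(X_{k_v})=0$. At an infinite place, $z-z_v$ is the norm of a class of degree $0$ on $X_{\mathbb C}$, because $e$ is even, so it also vanishes. We conclude by Theorem \ref{thm:main} (4).
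\end{proof}

\end{document}
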